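\documentclass[letterpaper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\coarse}{H_{\mathrm{coarse}}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}

\title{Poincar\'e duality from the upper half of coarse cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
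\subjclass[2020]{20J05, 20J06, 20F65, 51F30}

\begin{document}
\begin{abstract}
Let $G$ be a countable group and $\bbF$ a field. Margolis proved that if $H^k(G,\bbF G)$ vanishes for all $k<n$, then $H^n(G,\bbF G)$ has dimension $0$, $1$ or $\infty$, and that dimension $1$ forces coarse Poincar\'e duality. We reach the same conclusion assuming only that $H^k(G,\bbF G)$ is finite-dimensional for $n/2<k<n$. This range is optimal: no degree can be removed from it, even for right-angled Coxeter groups. We also prove the result for every coarsely homogeneous metric space, with no properness or acyclicity hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
In this article, we determine exactly which degrees of $H^*(G,\bbF G)$ must be examined in order to recognise coarse Poincar\'e duality. Hopf and Freudenthal showed that a finitely generated group with more than two ends has infinitely many~\cite{Hopf,Freudenthal}. Farrell found higher-dimensional versions of this fact for groups with suitable finiteness properties~\cite{Farrell74,Farrell75}, and Margolis extended them to all countable groups:

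\begin{thm}[{\cite[Theorem A]{Margolis}}]\label{thm:margolis}
Suppose a countable group $G$ and a field $\bbF$ satisfy $H^k(G,\bbF G)=0$ for every $k<n$. Then $\dim H^n(G,\bbF G)\in\{0,1,\infty\}$, and the value $1$ occurs only for coarse Poincar\'e duality groups of dimension $n$ over $\bbF$.
\end{thm}

Coarse Poincar\'e duality is due to Kapovich--Kleiner~\cite{KK}. We refer to the groups and spaces satisfying it in dimension $n$ over a ring $R$ as \emph{coarse $PD_n^R$}. We show that half of the hypothesis of Theorem~\ref{thm:margolis} can be discarded, and that the other half can be weakened from vanishing to finite-dimensionality.

\begin{thmAlph}[Corollary~\ref{cor:groups}]\label{thm:A}
Let $n\geq1$. Suppose $G$ is a countable group and $\bbF$ is a field such that $H^k(G,\bbF G)$ is finite-dimensional for $n/2<k<n$. Then one of the following holds:
\begin{enumerate}
\item $\dim H^n(G,\bbF G)=0$.
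\item $\dim H^n(G,\bbF G)=1$, $H^k(G,\bbF G)=0$ for all $k\neq n$, and $G$ is a coarse $PD_n^\bbF$ group.
\item $\dim H^n(G,\bbF G)=\infty$.
\end{enumerate}
The second case occurs whenever $H^n(G,\bbF G)$ has countable dimension and contains a non-zero finite-dimensional $G$-invariant subspace.
\end{thmAlph}

For example, when $n=4$ the only assumption is that $H^3(G,\bbF G)$ is finite-dimensional. Serre asked whether, for $G$ finitely presented, the invariant subspaces of $H^n(G,\bbF G)$ all have dimension $0$, $1$ or $\infty$; see~\cite{Farrell74}. Theorem~\ref{thm:A} shows that they do when its hypothesis holds and $H^n(G,\bbF G)$ has countable dimension.

The range of degrees in Theorem~\ref{thm:A} cannot be shortened. Nor can any degree in it be traded for vanishing in other degrees:

\begin{thmAlph}[Section~\ref{sec:optimal}]\label{thm:B}
Fix $n\geq1$ and a field $\bbF$. For a set $S\subseteq\bbN\setminus\{n\}$, the following are equivalent:
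\begin{enumerate}
\item $S$ contains every integer $k$ with $n/2<k<n$.
\item Every countable group $G$ with $0<\dim H^n(G,\bbF G)<\infty$ and $\dim H^k(G,\bbF G)<\infty$ for all $k\in S$ is a coarse $PD_n^\bbF$ group.
\item Every right-angled Coxeter group $G$ with $\dim H^n(G,\bbF G)=1$ and $H^k(G,\bbF G)=0$ for all $k\in S$ is a coarse $PD_n^\bbF$ group.
\end{enumerate}
\end{thmAlph}

Theorem~\ref{thm:B} concerns the full conclusion of Theorem~\ref{thm:A}, including duality. We do not determine the weakest hypothesis under which its numerical part alone holds.

Our proof is geometric, and applies to Roe's coarse cohomology $\coarse^*(X;\bbF)$ of a metric space $X$~\cite{Roe}. For a countable group $G$ with a proper left-invariant metric, this is $H^*(G,\bbF G)$. Margolis proved a version of Theorem~\ref{thm:margolis} for coarsely homogeneous spaces that are proper and coarsely uniformly $(n-1)$-acyclic~\cite[Theorem B]{Margolis}, and raised the problem of removing the acyclicity assumption~\cite[after Corollary 12.12]{Margolis}. Over a field, we remove both acyclicity and properness.

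\begin{thmAlph}[Theorem~\ref{thm:main}]\label{thm:C}
Let $n\geq1$, and let $X$ be a coarsely homogeneous metric space such that $\coarse^k(X;\bbF)$ is finite-dimensional for $n/2<k<n$. Then $\dim\coarse^n(X;\bbF)\in\{0,1,\infty\}$, and the value is $1$ precisely when $X$ is coarsely equivalent to a coarse $PD_n^\bbF$ space.
\end{thmAlph}

Over a PID, we obtain the same range of degrees if properness and acyclicity are retained (Corollary~\ref{cor:pid}). All these results come from the following principle: finite-dimensionality in the degrees just below $n$ is reflected as vanishing in the degrees just above $0$.

\begin{thmAlph}[Proposition~\ref{prop:proper} and Theorem~\ref{thm:reflection}]\label{thm:D}
Let $n,j\geq1$, and let $X$ be a coarsely homogeneous metric space with $0<\dim\coarse^n(X;\bbF)<\infty$.
\begin{enumerate}
\item $X$ is coarsely equivalent to a proper metric space.
\item If $\coarse^k(X;\bbF)$ is finite-dimensional for $n-j<k<n$, then $X$ is coarsely uniformly $(j-1)$-acyclic over $\bbF$, and $\coarse^p(X;\bbF)=0$ for all $p\leq j$ with $p\neq n$.
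\end{enumerate}
\end{thmAlph}

When $j=\lceil n/2\rceil$, the two ranges in (2) together cover every degree below $n$. The theorem can then be applied a second time with $j$ arbitrary.

\subsection*{Comparison to earlier work}
We follow the overall strategy of~\cite[\S12]{Margolis}: build a controlled map from chains to cochains, and compose it with a cap product to obtain a map homotopic to the identity. The deduction of uniform acyclicity from such a homotopy is also taken from there. Banerjee--Okun give a related criterion for coarse Poincar\'e duality, in terms of a pair of orientation classes~\cite[Theorem 8.2]{BO}. In both works the duality map is defined in all degrees. There is also a local precedent: Bredon and Bryant showed that a homogeneous ENR whose local homology is finitely generated in every degree is a homology manifold~\cite{Bredon,Bryant}.

We add three ingredients. First, a duality map defined only on the $j$-skeleton already forces cohomology to vanish up to degree $j$. Second, finite-dimensional cohomology does not obstruct the construction of such a map. Third, a Baire category argument provides uniform control on primitives of coboundaries in an arbitrary metric space. This argument is modelled on De Wilde's work on the closed graph theorem~\cite{DeWilde}, and takes the place of the equivariance and acyclicity used in~\cite{Margolis}. The examples for Theorem~\ref{thm:B} are a direct application of a formula of Davis~\cite{Davis98}.

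\subsection*{Outline of article}
Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:primitives} contains the Baire category argument. We use it in Section~\ref{sec:proper} to obtain properness and a fundamental cycle, and in Section~\ref{sec:partial} to construct partial duality maps and finish the proof of Theorem~\ref{thm:D}. Theorems~\ref{thm:A} and~\ref{thm:C} are deduced in Section~\ref{sec:pd}, and Theorem~\ref{thm:B} in Section~\ref{sec:optimal}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $\bbF$ is a field, $0\in\bbN$, and $X$ is a metric space with a basepoint $o$. The closed ball of radius $r$ about $x$ is $N_r(x)$. Finite dimensions count as countable.

\subsection{Coarse geometry of metric spaces}
Let $\Upsilon:\bbR_{\geq0}\to\bbN$ be non-decreasing. A map $u:X\to Y$ is \emph{$\Upsilon$-bornologous} if $d(u(x),u(x'))\leq\Upsilon(d(x,x'))$ for all $x,x'$. Such a map is an \emph{$\Upsilon$-coarse equivalence} if it has a \emph{coarse inverse}, by which we mean an $\Upsilon$-bornologous map $v:Y\to X$ such that $uv$ and $vu$ move each point by at most $\Upsilon(0)$.

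We call $X$ \emph{coarsely homogeneous} if, for some fixed $\Upsilon$, any point can be sent to any other by an $\Upsilon$-coarse equivalence $X\to X$. Since $\Upsilon$ determines a lower control function, this agrees with~\cite[Definition 9.9]{Margolis}. The property passes to coarsely equivalent spaces: conjugate the given maps, and alter each at one point by a bounded amount. When $X$ is coarsely homogeneous, we fix $\Upsilon$-coarse equivalences $u_x$ with $u_x(o)=x$, together with coarse inverses $v_x$. A countable group is given a proper left-invariant metric, with $o=1$ and $u_g$ left translation by $g$.

\subsection{Chains and coarse cohomology}
A \emph{$k$-simplex} is a tuple $\sigma=(\sigma_0,\dots,\sigma_k)\in X^{k+1}$. It has \emph{scale $i$} if $\diam(\sigma)\leq i$. Let $C_k$ be the $\bbF$-vector space with the $k$-simplices as a basis, with the usual boundary $\partial$ and augmentation $\epsilon:C_0\to\bbF$. All spaces of chains and cochains are zero in negative degrees. A chain \emph{has scale $i$}, or \emph{lies in} a subset of $X$, if every simplex occurring in it does. A \emph{reduced cycle} is a cycle of positive degree or an element of $\ker\epsilon$. The cone $x*\sigma=(x,\sigma_0,\dots,\sigma_k)$ satisfies
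\begin{equation}\label{eq:cone}
\partial(x*z)=z\qquad\text{for every reduced cycle $z$.}
\end{equation}

We say $X$ is \emph{coarsely uniformly $m$-acyclic over $\bbF$} if there are functions $\lambda$ and $\mu$ with the following property: for $k\leq m$ and all $x,i,r$, each reduced $k$-cycle of scale $i$ lying in $N_r(x)$ bounds a chain of scale $\lambda(i)$ lying in $N_{\mu(i,r)}(x)$. This is~\cite[Definition 2.3]{Margolis}, written using ordered chains of Rips complexes. It is invariant under coarse equivalence, and for countable groups it is equivalent to type $FP_{m+1}$ over $\bbF$; see~\cite[\S2]{Margolis}.

Let $C^k=\bbF^{X^{k+1}}$ be the dual of $C_k$, with coboundary $\delta\phi=\phi\circ\partial$.

\begin{defn}
A \emph{gauge} is a function $\rho:\bbN\to\bbN$. For $x\in X$, let $C^k(x,\rho)$ be the space of all $\phi\in C^k$ such that, for each $i\in\bbN$, every simplex $\sigma$ of scale $i$ with $\phi(\sigma)\neq0$ lies in $N_{\rho(i)}(x)$. A family of cochains $\{\phi_t\}$ is \emph{uniform about} the points $\{x_t\}$ if a single gauge $\rho$ satisfies $\phi_t\in C^k(x_t,\rho)$ for all $t$.
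\end{defn}

Note that $C^k(x,\rho)\subseteq C^k(y,\rho+s)$ when $d(x,y)\leq s$. The space of \emph{coarse cochains} is $CX^k=\bigcup_\rho C^k(o,\rho)$. These spaces form a subcomplex, whose cohomology is Roe's coarse cohomology $\coarse^k(X)=\coarse^k(X;\bbF)$. \emph{From now on, cocycles and coboundaries are always those of $CX^\bullet$.} The same definitions can be made over any commutative ring.

This theory coincides with the one in~\cite{Margolis}. For a countable group $G$, there is an isomorphism
\begin{equation}\label{eq:group}
\coarse^k(G)\cong H^k(G,\bbF G)
\end{equation}
under which $u_g^*$ corresponds to the right action of $g$~\cite[Proposition 7.5 and Corollary 8.9]{Margolis}. We need the invariance of coarse cohomology in a quantitative form:

\begin{lem}\label{lem:transport}
Given $\Upsilon$ and a gauge $\rho$, there is a gauge $\rho'$ with the following property. Let $u:X\to Y$ be an $\Upsilon$-coarse equivalence with coarse inverse $v$, let $x\in X$, and let $\phi\in C^k(u(x),\rho)$. Then:
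\begin{enumerate}
\item $u^*\phi\in C^k(x,\rho')$.
\item If $\phi$ is a cocycle, then $v^*u^*\phi-\phi\in\delta C^{k-1}(u(x),\rho')$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $A=\Upsilon(0)$.

(1): If $\sigma$ has scale $i$ and $\phi(u\sigma)\neq0$, then $u\sigma$ lies within $\rho(\Upsilon(i))$ of $u(x)$. Applying $v$ shows that $\sigma$ lies within $\Upsilon(\rho(\Upsilon(i)))+2A$ of $x$.

(2): Let $w=uv$. The prism operator
\[P(y_0,\dots,y_m)=\sum_{l=0}^m(-1)^l(y_0,\dots,y_l,wy_l,\dots,wy_m)\]
satisfies $\partial P+P\partial=w-\id$, so $v^*u^*\phi-\phi=\delta(\phi P)$. If $\sigma$ has scale $i$, each simplex of $P\sigma$ has scale $i+2A$ and first vertex $\sigma_0$. Hence $\phi(P\sigma)\neq0$ forces $\sigma$ to lie within $\rho(i+2A)+i$ of $u(x)$.
\end{proof}

\subsection{Linear compactness}
We give $\bbF$ the discrete topology and $\bbF^I$ the product topology. Finite-dimensional subspaces of $\bbF^I$ are closed. We use the following standard properties of a closed subspace $V\leq\bbF^I$; see~\cite[Chapter II, \S6]{Lefschetz}.
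\begin{enumerate}
\item[(L1)] $V$ is topologically isomorphic to a product of copies of $\bbF$. Consequently it is a Baire space, and its open subspaces have finite codimension.
\item[(L2)] Every continuous linear map $V\to\bbF^J$ has closed image.
\item[(L3)] A decreasing sequence of non-empty closed affine subspaces of $V$ has a common point.
\end{enumerate}
Observe that $\delta:C^{k-1}\to C^k$ is continuous and that $C^k(x,\rho)$ is closed in $C^k$.

\subsection{Coarse Poincar\'e duality}
Roughly, a coarse $PD_n^R$ space is a proper uniformly acyclic space whose chains and compactly supported cochains, in complementary degrees, are chain homotopy equivalent by maps of bounded displacement. The precise formulation is~\cite[Definition 12.1]{Margolis}. We use it only through the next result.

\begin{thm}[{\cite[Proposition 12.4 and Theorem 12.11]{Margolis}}]\label{thm:quoted}
Let $R$ be a PID and $n\geq1$.
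\begin{enumerate}
\item The coarse cohomology over $R$ of a coarse $PD_n^R$ space is $R$ in degree $n$ and zero elsewhere.
\item Let $X$ be proper, coarsely homogeneous and coarsely uniformly $(n-1)$-acyclic over $R$. If $\coarse^k(X;R)$ vanishes for $k<n$ and is non-zero and finitely generated for $k=n$, then $X$ is a coarse $PD_n^R$ space.
\end{enumerate}
\end{thm}

\section{Uniform primitives}\label{sec:primitives}
\emph{We show in Proposition~\ref{prop:baire} that if $\coarse^k(X)$ has countable dimension, then coboundaries with a common gauge have primitives with a common gauge. For coarsely homogeneous spaces, Proposition~\ref{prop:uniform} allows the basepoint to vary.}
\vspace{.3cm}

\begin{prop}\label{prop:baire}
Suppose $\coarse^k(X)$ has countable dimension. For every gauge $\rho$, there is a gauge $\rho'$ such that every coboundary in $C^k(o,\rho)$ belongs to $\delta C^{k-1}(o,\rho')$.
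\end{prop}
\begin{proof}
Let $Z$ be the closed subspace of cocycles in $C^k(o,\rho)$. Choose finite-dimensional spaces of cocycles $E_0\leq E_1\leq\cdots$ whose union maps isomorphically onto $\coarse^k(X)$.

For a finite sequence $\mathbf r=(r_0,\dots,r_{m-1})$ in $\bbN$, let $A(\mathbf r)$ consist of those $\beta\in C^{k-1}$, not necessarily coarse, such that for each $i<m$, every simplex of scale $i$ on which $\beta$ is non-zero lies in $N_{r_i}(o)$. This is a closed subspace. Set
\[W(s,\mathbf r)=Z\cap\Bigl(E_s+\delta\bigl(A(\mathbf r)\cap CX^{k-1}\bigr)\Bigr).\]
Then $Z=\bigcup_{s\in\bbN}W(s,\varnothing)$, and $W(s,\mathbf r)=\bigcup_{t\in\bbN}W(s,(\mathbf r,t))$. As $Z$ is a Baire space, we can choose $s,r_0,r_1,\dots$ successively so that the subspace
\[W_m=W(s,(r_0,\dots,r_{m-1}))\]
is non-meagre in $Z$ for every $m\geq0$. Its closure $O_m$ is a subspace with non-empty interior. Hence $O_m$ is open in $Z$, and has finite codimension by (L1).

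Put $W_{-1}=O_{-1}=Z$. For each $m\geq-1$, the subspace $W_m$ is dense in $O_m$, while $O_{m+1}\leq O_m$ is open and of finite codimension. There is therefore a finite-dimensional $F_m\leq W_m$ with $O_m=F_m+O_{m+1}$. Thus
\begin{equation}\label{eq:decomp}
Z=F_{-1}+F_0+\dots+F_{m-1}+O_m\qquad\text{for all $m\geq0$.}
\end{equation}
Take $E=E_{s'}$, where $s'\geq s$ is large enough that $E$ represents the classes of all elements of $F_{-1}$. We can then choose finite-dimensional spaces $B_m\leq CX^{k-1}$ such that $F_m\subseteq E+\delta B_m$ for $m\geq-1$, and $B_m\subseteq A(r_0,\dots,r_{m-1})$ for $m\geq0$.

For each $i$, pick $\rho'(i)\geq r_i$ such that $N_{\rho'(i)}(o)$ contains every simplex of scale $i$ on which some element of $B_{-1}+\dots+B_i$ is non-zero. The same condition holds for $B_m$ with $m>i$, because $\rho'(i)\geq r_i$. So $B_m\subseteq C^{k-1}(o,\rho')$ for all $m$.

Let $A_m=A(\rho'(0),\dots,\rho'(m-1))$. The space $E+\delta A_m$ is closed by (L2) and contains $W_m$, so it contains $O_m$. It also contains every $F_l$, so it contains $Z$ by~\eqref{eq:decomp}. Now let $\phi\in Z$ be a coboundary. The sets
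\[\{(e,\beta)\in E\times A_m\mid e+\delta\beta=\phi\}\]
form a decreasing sequence of non-empty closed affine subspaces. By (L3) they have a common point $(e,\beta)$, and $\beta\in\bigcap_mA_m=C^{k-1}(o,\rho')$. Then $e=\phi-\delta\beta$ is a coboundary lying in $E$, so $e=0$.
\end{proof}

Since $\delta C^{k-1}(o,\rho')$ is closed by (L2), we obtain:

\begin{cor}\label{cor:closed}
If $\coarse^k(X)$ has countable dimension, then a pointwise limit of coboundaries lying in a fixed $C^k(o,\rho)$ is a coboundary.
\end{cor}

\begin{prop}\label{prop:uniform}
Suppose $X$ is coarsely homogeneous and $\coarse^k(X)$ has countable dimension. If $\{\phi_t\}$ is a family of $k$-coboundaries that is uniform about $\{x_t\}$, then $\phi_t=\delta\beta_t$ for some family $\{\beta_t\}$ that is uniform about $\{x_t\}$.
\end{prop}
\begin{proof}
Write $u_t,v_t$ for $u_{x_t},v_{x_t}$. By Lemma~\ref{lem:transport}, the coboundaries $u_t^*\phi_t$ are uniform about $o$. Proposition~\ref{prop:baire} gives $u_t^*\phi_t=\delta\gamma_t$ with $\{\gamma_t\}$ uniform about $o$. As $d(v_t(x_t),o)\leq\Upsilon(0)$, Lemma~\ref{lem:transport} shows that $\{v_t^*\gamma_t\}$ is uniform about $\{x_t\}$. It also gives $v_t^*u_t^*\phi_t-\phi_t=\delta\eta_t$ with $\{\eta_t\}$ uniform about $\{x_t\}$. Take $\beta_t=v_t^*\gamma_t-\eta_t$.
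\end{proof}

\begin{defn}
A subset $V\subseteq\coarse^k(X)$ is \emph{localisable} if there is a gauge $\rho$ such that, for every $x\in X$, every class in $V$ has a representative in $C^k(x,\rho)$. For $n\geq1$, we say $X$ satisfies $(*_n)$ if $\coarse^n(X)$ has countable dimension and contains a non-zero localisable class.
\end{defn}

Condition $(*_n)$ is invariant under coarse equivalence by Lemma~\ref{lem:transport}.

\begin{lem}\label{lem:localisable}
Let $X$ be coarsely homogeneous. A finite-dimensional subspace $V\leq\coarse^k(X)$ with $u_x^*V\subseteq V$ for all $x$ is localisable. In particular, if $n\geq1$ and $0<\dim\coarse^n(X)<\infty$, then $X$ satisfies $(*_n)$.
\end{lem}
\begin{proof}
Choose a finite-dimensional space of cocycles $E$ mapping onto $V$. It is contained in some $C^k(o,\rho)$. Given $a\in V$ and $x\in X$, pick $e\in E$ with $[e]=u_x^*a$. By Lemma~\ref{lem:transport}, $v_x^*e$ represents $a$ and belongs to $C^k(x,\rho')$, where $\rho'$ depends only on $\rho$ and $\Upsilon$.
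\end{proof}

\section{Properness and fundamental cycles}\label{sec:proper}
\emph{We prove in Proposition~\ref{prop:proper} that a space satisfying $(*_n)$ is coarsely equivalent to one whose balls are finite. For such a space, Proposition~\ref{prop:cycle} detects each non-zero class of degree $n$ by a locally finite cycle.}
\vspace{.3cm}

\begin{lem}\label{lem:relative}
Let $n\geq1$, suppose $\coarse^n(X)$ has countable dimension, and let $\alpha$ be an $n$-cocycle with $[\alpha]\neq0$. There exists $i_0$ such that, for every $r$, some $t\in C_n$ of scale $i_0$ satisfies the following: $\alpha(t)=1$, and no simplex occurring in $\partial t$ lies in $N_r(o)$.
\end{lem}
\begin{proof}
Suppose instead that each scale $i$ fails for some radius $r_i$. Let $\pi_i:C_{n-1}\to C_{n-1}$ be the projection that discards the simplices not lying in $N_{r_i}(o)$. Then $\alpha(t)=0$ for every chain $t$ of scale $i$ with $\pi_i\partial t=0$. Hence there is a linear functional $\ell_i$ on $C_{n-1}$ such that $\alpha=\ell_i\pi_i\partial$ on chains of scale $i$.

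The cochain $\beta_i=\ell_i\pi_i$ is coarse, and $\delta\beta_i$ agrees with $\alpha$ on all simplices of scale $i$. At any given scale, only finitely many of the $\delta\beta_i$ differ from $\alpha$. These coboundaries therefore lie in a single $C^n(o,\rho)$ and converge pointwise to $\alpha$. Corollary~\ref{cor:closed} gives $[\alpha]=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:proper}
If $X$ satisfies $(*_n)$, then it has a subspace $Y$ with finite balls such that the inclusion $Y\to X$ is a coarse equivalence.
\end{prop}
\begin{proof}
Represent a non-zero localisable class by cocycles $\alpha_x\in C^n(x,\rho)$, one for each $x\in X$. Apply Lemma~\ref{lem:relative} to $\alpha_o$ to obtain $i_0$, and put $c=\rho(i_0)$. Let $Y$ be a maximal subset of $X$ whose points are pairwise more than $2c$ apart. Every point of $X$ is within $2c$ of $Y$, so the inclusion is a coarse equivalence.

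Fix $s\in\bbN$. For $x\in N_s(o)$, the coboundaries $\alpha_x-\alpha_o$ all belong to $C^n(o,\rho+s)$. By Proposition~\ref{prop:baire}, they have primitives $\beta_x$ in a single $C^{n-1}(o,\rho')$. Take $t$ as in Lemma~\ref{lem:relative} with $r=\rho'(i_0)$. Then $\beta_x(\partial t)=0$, so $\alpha_x(t)=1$. It follows that each $x\in N_s(o)$ is within $c$ of a vertex of the finite chain $t$. Distinct points of $Y$ cannot be within $c$ of the same vertex, so $Y\cap N_s(o)$ is finite.
\end{proof}

Suppose now that $X$ has finite balls, and let $\tau=\sum_\xi\tau_\xi\xi$ be a possibly infinite combination of $n$-simplices of one scale $i_0$. Each coefficient of $\partial\tau$ is a finite sum, as is $\phi(\tau)$ for $\phi\in CX^n$. If $\partial\tau=0$, we call $\tau$ a \emph{locally finite cycle of scale $i_0$}. In this case $\phi(\tau)=0$ for every coboundary $\phi$.

\begin{prop}\label{prop:cycle}
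In the situation of Lemma~\ref{lem:relative}, assume also that $X$ has finite balls. Then $\alpha(\tau)=1$ for some locally finite cycle $\tau$ of scale $i_0$.
\end{prop}
\begin{proof}
Let $I$ be the set of $n$-simplices of scale $i_0$. For $r\in\bbN$, consider the set of $\tau\in\bbF^I$ such that $\alpha(\tau)=1$ and no simplex of $\partial\tau$ lies in $N_r(o)$. Each of these linear conditions involves finitely many coordinates, so the set is a closed affine subspace. It is non-empty by Lemma~\ref{lem:relative}. Now apply (L3).
\end{proof}

\section{Partial duality maps}\label{sec:partial}
\emph{In Proposition~\ref{prop:partial}, we use finite-dimensionality in the degrees just below $n$ to construct a duality map on a skeleton. In Theorem~\ref{thm:reflection}, we use this map to show that cohomology vanishes in low degrees.}
\vspace{.3cm}

\begin{defn}\label{defn:partial}
Let $a\in\coarse^n(X)$. A \emph{partial duality map of length $j$} for $a$ consists of linear maps $f_p:C_p\to CX^{n-p}$, for $0\leq p\leq j$, such that:
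\begin{enumerate}
\item $f_0(x)$ is a cocycle representing $a$ for each $x\in X$;
\item $\delta f_p=f_{p-1}\partial$ for $1\leq p\leq j$;
\item for all $p$ and $D$, the family $\{f_p(\sigma)\}$, indexed by the $p$-simplices of scale $D$, is uniform about $\{\sigma_0\}$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:partial}
Let $X$ be coarsely homogeneous and $j\geq1$. Suppose $\coarse^n(X)$ has countable dimension and $\coarse^k(X)$ is finite-dimensional for $n-j<k<n$. Then every localisable class $a\in\coarse^n(X)$ has a partial duality map of length $j$.
\end{prop}
\begin{proof}
We construct $f_p$ inductively. For $p<j$, we also arrange that
\begin{equation}\label{eq:extendable}
f_p(\partial c)\text{ is a coboundary for every }c\in C_{p+1}.
\end{equation}
Localisability provides $f_0$. It satisfies~\eqref{eq:extendable} because the cocycles $f_0(x)$ are all cohomologous.

Suppose $1\leq p\leq j$ and $f_{p-1}$ has been constructed. Fix $D\in\bbN$ and let $\sigma$ range over the $p$-simplices with $\lceil\diam(\sigma)\rceil=D$. The coboundaries $f_{p-1}(\partial\sigma)$ are uniform about $\{\sigma_0\}$. Their degree $n-p+1$ lies in $(n-j,n]$, so Proposition~\ref{prop:uniform} provides primitives $f'(\sigma)$ that are uniform about $\{\sigma_0\}$. Doing this for each $D$ gives a linear map $f':C_p\to CX^{n-p}$ satisfying (2) and (3) of Definition~\ref{defn:partial}. If $p=j$, we take $f_p=f'$.

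If $p<j$, we correct $f'$ so that~\eqref{eq:extendable} holds. As $f'$ sends boundaries to cocycles, there is a linear map
\[b:C_p\to\coarse^{n-p}(X),\qquad b(\sigma)=\bigl[f'\partial(o*\sigma)\bigr].\]
By~\eqref{eq:cone}, $b(\partial c)=[f'\partial c]$ for all $c\in C_{p+1}$. The space $\coarse^{n-p}(X)$ is finite-dimensional, and so localisable by Lemma~\ref{lem:localisable}. We may thus represent the classes $b(\sigma)$ by cocycles $e(\sigma)$ that are uniform about $\{\sigma_0\}$. Extend $e$ linearly and put $f_p=f'-e$. Conditions (2) and (3) persist, and $[f_p\partial c]=[f'\partial c]-b(\partial c)=0$.
\end{proof}

Call a linear map $\theta:C_p\to C_q$ \emph{controlled} if for every $D$ there is a constant $c$ such that $\theta(\sigma)$ lies in $N_c(\sigma_0)$ whenever $\sigma$ has scale $D$. The chain $\theta(\sigma)$ then has scale $2c$. Consequently, $\beta\theta$ is a coarse cochain whenever $\beta$ is.

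\begin{thm}\label{thm:reflection}
Let $X$ be a coarsely homogeneous metric space satisfying $(*_n)$, and let $j\geq1$. If $\coarse^k(X)$ is finite-dimensional for $n-j<k<n$, then:
\begin{enumerate}
\item $X$ is coarsely uniformly $(j-1)$-acyclic over $\bbF$.
\item $\coarse^p(X)=0$ for all $p\leq j$ with $p\neq n$.
\item If $j\geq n$, then $\dim\coarse^n(X)=1$.
\end{enumerate}
\end{thm}
\begin{proof}
The hypotheses and conclusions are invariant under coarse equivalence, so by Proposition~\ref{prop:proper} we may assume $X$ has finite balls. Let $a\in\coarse^n(X)$ be non-zero and localisable. Propositions~\ref{prop:partial} and~\ref{prop:cycle} provide a partial duality map $\{f_p\}$ of length $j$ for $a$, and a locally finite cycle $\tau$, of some scale $i_0$, on which $a$ takes the value $1$.

\textbf{Step 1: A homotopy on the $j$-skeleton.}
For $0\leq q\leq n$, define $g:CX^q\to C_{n-q}$ by
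\[g(\phi)=s_q\,\tau\frown\phi=s_q\sum_\xi\tau_\xi\,\phi(\xi_0,\dots,\xi_q)\,(\xi_q,\dots,\xi_n),\]
where $s_n=1$ and $s_q=(-1)^{q+1}s_{q+1}$. The sum is finite because $\phi$ is coarse and balls are finite. Set $g=0$ for $q<0$. The usual identity $\partial(\tau\frown\phi)=(-1)^q(\partial\tau\frown\phi-\tau\frown\delta\phi)$ gives $\partial g=g\delta$ on $CX^q$ for $q<n$. Also $\epsilon(g\phi)=\phi(\tau)$ when $q=n$. If $\phi\in C^q(x,\rho)$, then $g(\phi)$ has scale $i_0$ and lies in $N_{\rho(i_0)+i_0}(x)$.

For $p\leq j$, put $\theta=gf_p:C_p\to C_p$. These maps are controlled, commute with $\partial$, and preserve the augmentation. Moreover, every chain in their image has scale $i_0$. Starting from $h_{-1}=0$, define $h_p:C_p\to C_{p+1}$ for $0\leq p\leq j$ by
\[h_p(\sigma)=\sigma_0*(\sigma-\theta\sigma-h_{p-1}\partial\sigma).\]
By induction, the chain in brackets is a reduced cycle, $h_p$ is controlled, and
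\begin{equation}\label{eq:homotopy}
\id-\theta=\partial h_p+h_{p-1}\partial\qquad\text{on $C_p$, for $0\leq p\leq j$.}
\end{equation}

\textbf{Step 2: Uniform acyclicity.}
Let $p<j$, and let $z$ be a reduced $p$-cycle of scale $i$ lying in $N_r(x)$. By~\eqref{eq:cone} and~\eqref{eq:homotopy},
\[z=\partial\bigl(h_pz+\theta(x*z)\bigr).\]
The scale of $h_pz$ is bounded in terms of $i$ alone, and $\theta(x*z)$ has scale $i_0$. Since $x*z$ has scale $2r$ and both maps are controlled, both chains lie in a ball about $x$ whose radius depends only on $i$ and $r$. This proves (1).

\textbf{Step 3: Cohomology in low degrees.}
Let $\beta$ be a $p$-cocycle with $0\leq p\leq j$. By~\eqref{eq:homotopy}, $\beta-\beta\theta=\delta(\beta h_{p-1})$, so $[\beta]=[\beta\theta]$. If $p>n$, then $\theta=0$ and $[\beta]=0$. Assume $p\leq n$, let $q=n-p$, and consider the finite chain
\[z=s_q\sum_\xi\tau_\xi\,\beta(\xi_q,\dots,\xi_n)\,(\xi_0,\dots,\xi_q)\in C_q.\]
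It satisfies $\phi(z)=\beta(g\phi)$ for all $\phi\in CX^q$.

We claim that $[\beta]=0$ if $z$ is a reduced cycle. In that case $z=\partial w$ for the finite chain $w=o*z$. Define $\gamma\in C^{p-1}$ by $\gamma(\sigma)=(f_{p-1}\sigma)(w)$, with $\gamma=0$ if $p=0$. This cochain is coarse. Indeed, if $\sigma$ has scale $D$ and $\gamma(\sigma)\neq0$, then $f_{p-1}\sigma$ is non-zero on one of the finitely many simplices of $w$, and Definition~\ref{defn:partial}(3) bounds $d(\sigma_0,o)$ in terms of $D$ and $w$. For every $p$-simplex $\sigma$,
\[\beta\theta(\sigma)=(f_p\sigma)(z)=(\delta f_p\sigma)(w)=\gamma(\partial\sigma).\]
Thus $\beta\theta=\delta\gamma$, proving the claim.

If $p<n$, then every finitely supported $\psi\in C^{q-1}$ satisfies
\[\psi(\partial z)=\beta(g\delta\psi)=\beta(\partial g\psi)=0.\]
So $z$ is a cycle of positive degree, and the claim gives (2). If $p=n$, then $\epsilon(z)=s_0\beta(\tau)$. The claim now says that evaluation on $\tau$ is injective on $\coarse^n(X)$, which gives (3).
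\end{proof}

Theorem~\ref{thm:D} follows from Lemma~\ref{lem:localisable}, Proposition~\ref{prop:proper} and Theorem~\ref{thm:reflection}.

\section{Recognising coarse Poincar\'e duality}\label{sec:pd}
\emph{We apply Theorem~\ref{thm:reflection} twice to prove Theorems~\ref{thm:A} and~\ref{thm:C}. We then pass from fields to PIDs in Corollary~\ref{cor:pid}.}
\vspace{.3cm}

\begin{thm}\label{thm:main}
Let $X$ be a coarsely homogeneous metric space satisfying $(*_n)$, and suppose $\coarse^k(X)$ is finite-dimensional for $n/2<k<n$. Then $\dim\coarse^n(X)=1$, and $\coarse^k(X)=0$ for $k\neq n$. Moreover, $X$ is coarsely equivalent to a coarse $PD_n^\bbF$ space, and is itself one if it is proper.
\end{thm}
\begin{proof}
Take $j=\lceil n/2\rceil$. An integer exceeds $n-j=\lfloor n/2\rfloor$ exactly when it exceeds $n/2$, so Theorem~\ref{thm:reflection} applies. It shows that $\coarse^p(X)=0$ for $p\leq n/2$. Hence $\coarse^k(X)$ is finite-dimensional for every $k<n$, and Theorem~\ref{thm:reflection} applies for every $j\geq1$. This determines $\coarse^*(X)$, and shows that $X$ is coarsely uniformly $(n-1)$-acyclic over $\bbF$.

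By Theorem~\ref{thm:quoted}(2), every proper space coarsely equivalent to $X$ is a coarse $PD_n^\bbF$ space. Such a space exists by Proposition~\ref{prop:proper}.
\end{proof}

Together with Lemma~\ref{lem:localisable} and Theorem~\ref{thm:quoted}(1), this proves Theorem~\ref{thm:C}.

\begin{cor}\label{cor:groups}
Let $n\geq1$, and let $G$ be a countable group with $\dim H^k(G,\bbF G)<\infty$ for $n/2<k<n$. Suppose $H^n(G,\bbF G)$ has countable dimension and contains a non-zero finite-dimensional $G$-invariant subspace $V$. Then $G$ is a coarse $PD_n^\bbF$ group, $\dim H^n(G,\bbF G)=1$, and $H^k(G,\bbF G)=0$ for $k\neq n$.
\end{cor}
\begin{proof}
By~\eqref{eq:group} and Lemma~\ref{lem:localisable}, $V$ is localisable. So the proper space $G$ satisfies $(*_n)$, and Theorem~\ref{thm:main} applies.
\end{proof}

If $H^n(G,\bbF G)$ is itself non-zero and finite-dimensional, we may take it as $V$. This proves Theorem~\ref{thm:A}.

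\begin{cor}\label{cor:pid}
Let $R$ be a PID and $n\geq1$. Let $X$ be proper, coarsely homogeneous and coarsely uniformly $(n-1)$-acyclic over $R$. If $\coarse^k(X;R)$ is finitely generated for $n/2<k\leq n$ and $\coarse^n(X;R)\neq0$, then $X$ is a coarse $PD_n^R$ space.
\end{cor}
\begin{proof}
Write $M^k=\coarse^k(X;R)$. Let $\bbF$ be either the fraction field of $R$, or $R/pR$ for a prime $p$. By~\cite[Theorem 9.14]{Margolis}, change of coefficients gives an injection $M^n\otimes_R\bbF\to\coarse^n(X;\bbF)$ and, for $k<n$, exact sequences
\begin{equation}\label{eq:uct}
0\to M^k\otimes_R\bbF\to\coarse^k(X;\bbF)\to\Tor_1^R(M^{k+1},\bbF)\to0.
\end{equation}
In particular, $\coarse^k(X;\bbF)$ is finite-dimensional for $n/2<k<n$. The space $X$ is coarsely uniformly $(n-1)$-acyclic over $\bbF$, as in the proof of~\cite[Theorem 12.11]{Margolis}. Being proper, it therefore has $\coarse^n(X;\bbF)$ of countable dimension~\cite[Proposition 9.8]{Margolis}. The image of $M^n\otimes_R\bbF$ is finite-dimensional and invariant under every $u_x^*$. By Lemma~\ref{lem:localisable} and Theorem~\ref{thm:main}, if $M^n\otimes_R\bbF\neq0$, then $\coarse^k(X;\bbF)=0$ for all $k<n$.

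If $M^n$ had $p$-torsion, then both $M^n\otimes_R\bbF$ and $\Tor_1^R(M^n,\bbF)$ would be non-zero for $\bbF=R/pR$. This contradicts~\eqref{eq:uct} with $k=n-1$. Thus $M^n$ is free, and $M^n\otimes_R\bbF\neq0$ for every choice of $\bbF$. Now~\eqref{eq:uct} shows that, for $k<n$, $M^k$ is a torsion module with no $p$-torsion for any $p$. Hence $M^k=0$ for $k<n$, and Theorem~\ref{thm:quoted}(2) applies.
\end{proof}

\section{Optimality of the range of degrees}\label{sec:optimal}
\emph{For each $k$ with $n/2<k<n$, Proposition~\ref{prop:examples} exhibits a group whose cohomology with group ring coefficients is supported in degrees $k$ and $n$. This yields Theorem~\ref{thm:B}.}
\vspace{.3cm}

Let $L$ be a finite flag complex. The associated right-angled Coxeter group $W$ acts properly and cocompactly on its contractible Davis complex $\Sigma$. For $w\in W$, the generators $s$ such that $ws$ is shorter than $w$ span a closed simplex $\sigma_w$ of $L$, which is empty only for $w=1$.

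\begin{thm}[{\cite{Davis98}, \cite[Theorem 8.5.1]{Davis08}}]\label{thm:davis}
For every $i$,
\[H^i(W,\bbZ W)\cong H^i_c(\Sigma;\bbZ)\cong\bigoplus_{w\in W}\widetilde H^{i-1}(L\setminus\sigma_w;\bbZ).\]
\end{thm}

\begin{prop}\label{prop:examples}
For all integers $k,n$ with $n/2<k<n$, there is a right-angled Coxeter group $G$ such that, for every field $\bbF$,
\[\dim H^i(G,\bbF G)=\begin{cases}1&\text{if }i=n,\\ \infty&\text{if }i=k,\\ 0&\text{otherwise.}\end{cases}\]
\end{prop}
\begin{proof}
Put $j=n-k\geq1$ and $m=2k-n-1\geq0$. Let $L$ be a flag PL triangulation of $S^j\times S^j$. Since $L$ is not a simplex, $W$ is infinite. For $w\neq1$, the space $L\setminus\sigma_w$ is homotopy equivalent to a once-punctured $S^j\times S^j$, and hence to $S^j\vee S^j$. By Theorem~\ref{thm:davis}, $H^i_c(\Sigma;\bbZ)$ is $\bbZ$ for $i=2j+1$, is free abelian of infinite rank for $i=j+1$, and vanishes otherwise.

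The right-angled Coxeter group $G=W\times(D_\infty)^m$ acts properly and cocompactly on $\Sigma\times\bbR^m$. The K\"unneth and universal coefficient theorems give
\[H^i(G,\bbF G)\cong H^i_c(\Sigma\times\bbR^m;\bbF)\cong H^{i-m}_c(\Sigma;\bbZ)\otimes\bbF.\]
Finally, $j+1+m=k$ and $2j+1+m=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:A} gives $(1)\implies(2)$, and (3) is a special case of (2). Suppose $S$ omits some $k$ with $n/2<k<n$. The group in Proposition~\ref{prop:examples} satisfies the assumptions in (3). As $H^k(G,\bbF G)\neq0$, it is not a coarse $PD_n^\bbF$ group by Theorem~\ref{thm:quoted}(1). Thus $(3)\implies(1)$.
\end{proof}

\begin{rem}
The countable dimension assumption in the last sentence of Theorem~\ref{thm:A} is also needed. Let $A=\bigoplus_\bbN\bbZ/2\bbZ$ and $G=A\times\bbZ^{n-1}$. Then $H^k(G,\bbF G)\cong H^{k-n+1}(A,\bbF A)$. This is zero for $k<n$, and is infinite-dimensional for $k=n$ because $A$ has infinitely many ends. Being abelian, $G$ acts trivially on $H^n(G,\bbF G)$, so every subspace is invariant.
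\end{rem}

\end{document}
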